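\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mc}{m_{H^\pm}}
\newcommand{\kv}{\kappa_V}

\begin{document}

\title{\textbf{Closing the light Higgs window of the C2HDM at the HL-LHC}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In this paper we derive an expected exclusion of a scalar $\phi$ with a mass between 12 and 40~GeV that holds for any value of its CP-even and CP-odd top quark couplings, $\kappa$ and $\tilde\kappa$, in the complex two-Higgs doublet model (C2HDM). A previous study of $t\bar t\phi$ production at the High Luminosity LHC (HL-LHC) projected limits on $(|\kappa|,|\tilde\kappa|)$ between $(0.11,0.50)$ and $(0.32,1.00)$, which leave the CP-violating angle of the model unconstrained. We prove that a light scalar imposes a lower bound on the coupling of the 125~GeV Higgs boson to the charged scalars, for arbitrary CP mixing and away from the alignment limit. At leading order, the photon to $Z$ coupling ratio and the top coupling of the 125~GeV boson then satisfy $(\lambda_{\gamma Z}-1)+0.283\,(\kappa_{t\bar th}-1)\le-0.043$. With the projected HL-LHC uncertainties, Standard Model like data would exclude the whole $(\kappa,\tilde\kappa)$ plane in all four Yukawa types. The confidence level is above 99\% if the two measurements are uncorrelated, and above 95\% for any correlation. We also show that the angular mass estimator proposed for the direct search is the massless dijet invariant mass.
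\end{abstract}

\section{Introduction}

The Large Hadron Collider (LHC) has not ruled out a second Higgs boson much lighter than the 125~GeV state $h$. Azevedo, Capucha, Gouveia, Onofre and Santos~\cite{Azevedo} studied such a scalar, $\phi$, in $t\bar t\phi$ production with $\phi\to b\bar b$, for masses between 12 and 40~GeV. For 3000~fb$^{-1}$ they obtained expected limits at 95\% confidence level (CL) on its CP-even and CP-odd top couplings, ranging from $(0.11,0.50)$ to $(0.32,1.00)$. In their benchmark, the complex two-Higgs doublet model (C2HDM)~\cite{Fontes}, these limits leave every value of the CP-violating angle $\alpha_2$ allowed. We will show that, in this model, the same luminosity is expected to exclude the scalar altogether.

There has been considerable activity since then. ATLAS performed the search with 140~fb$^{-1}$ and excluded a CP-odd coupling of 1.0 for masses from 12 to 100~GeV, and of 0.5 from 50 to 80~GeV~\cite{ATLAStta}. Small couplings can be reached through electroweak production of $\phi$ with a heavier scalar. For a CP-even $\phi$ of 30--70~GeV in the Type I model, this is expected to cover heavy masses up to about 560~GeV at the High Luminosity LHC (HL-LHC)~\cite{Konar}. The Type I C2HDM with a scalar below 125~GeV was recently scanned in~\cite{Kim}.

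The mechanism we use was identified by Bernon, Gunion, Jiang and Kraml~\cite{Bernon} in the CP-conserving model. They observed that, in the alignment limit, a small coupling of $h$ to two light pseudoscalars fixes the $hH^+H^-$ coupling and lowers the $h\to\gamma\gamma$ rate. From scans of Types I and II they concluded that precise Higgs data could exclude a light scalar or pseudoscalar. Related effects of the charged loop are discussed in~\cite{Das,Mondal}.

Two obstacles stand between that observation and a general exclusion. If $\phi$ couples to gauge bosons, the relation between the two trilinear couplings contains a third one, $\phi H^+H^-$, which is not measured. If CP is violated, $h$ has a CP-odd top coupling, which raises the diphoton rate. Our contribution is to bound both effects analytically. The resulting inequality holds for all CP phases, all $\phi$ decay modes and all four Yukawa types, with no upper cut on $\tan\beta$ or on the heavy masses. No scan or simulation is used.

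The model and the constraints are given in Section~\ref{sec:L}. In Section~\ref{sec:rec} we discuss the mass reconstruction and the reach of the direct search. The bound on the $hH^+H^-$ coupling is proved in Section~\ref{sec:C}, and the exclusion limits follow in Section~\ref{sec:res}. We conclude in Section~\ref{sec:con}.

\section{The Lagrangian}\label{sec:L}

We write the top quark interaction of the light scalar as
\begin{equation}
{\cal L}=-\frac{m_t}{v}\,\bar t\,(\kappa+i\tilde\kappa\gamma_5)\,t\,\phi ,
\end{equation}
with $v=246$~GeV. The C2HDM potential is
\begin{align}
V={}&m_{11}^2|\Phi_1|^2+m_{22}^2|\Phi_2|^2-\big(m_{12}^2\Phi_1^\dagger\Phi_2+{\rm h.c.}\big)
+\frac{\lambda_1}{2}|\Phi_1|^4+\frac{\lambda_2}{2}|\Phi_2|^4\nonumber\\
&+\lambda_3|\Phi_1|^2|\Phi_2|^2+\lambda_4|\Phi_1^\dagger\Phi_2|^2
+\Big[\frac{\lambda_5}{2}(\Phi_1^\dagger\Phi_2)^2+{\rm h.c.}\Big],
\label{eq:V}
\end{align}
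with $m_{12}^2$ and $\lambda_5$ complex. The vacuum expectation values are $v_1=vc$ and $v_2=vs$, where $c=\cos\beta$ and $s=\sin\beta$. In the Higgs basis and in unitary gauge,
\begin{equation}
{\cal H}_1=c\Phi_1+s\Phi_2=\begin{pmatrix}0\\ \frac{v+x_0}{\sqrt2}\end{pmatrix},\qquad
{\cal H}_2=-s\Phi_1+c\Phi_2=\begin{pmatrix}H^+\\ \frac{x_1+ix_2}{\sqrt2}\end{pmatrix}.
\end{equation}
The neutral mass eigenstates are $n_i\cdot x$, where $n_i=(n_{i0},n_{i1},n_{i2})$ are orthonormal eigenvectors of the mass matrix ${\cal M}^2$. Relative to the Standard Model (SM), their coupling to gauge bosons is $n_{i0}$. Their CP-even and CP-odd top couplings are
\begin{equation}
n_{i0}+n_{i1}\cot\beta\qquad\text{and}\qquad -n_{i2}\cot\beta
\label{eq:yuk}
\end{equation}
in all four Yukawa types~\cite{Fontes}. The angle $\alpha_2$ is defined by $\sin\alpha_2=n_{\phi2}$.

We take $m_h=125$~GeV and $m\equiv m_\phi\le40$~GeV. Choosing the signs of the fields, we set
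\begin{equation}
e=n_{\phi0}\ge0,\qquad \kv=n_{h0}>0,\qquad T=\sqrt{1-\kv^2}\,/\kv .
\end{equation}
We impose three conditions.
\begin{itemize}
\item[(i)] The vacuum is the global minimum of $V$, and the eigenvalues of the tree-level scalar scattering matrix do not exceed $8\pi$. These are standard constraints on the model~\cite{Fontes,Kim}. Since $3\lambda_1$ is a diagonal entry of that matrix~\cite{Ginzburg}, they give $0\le\lambda_1\le\Lambda\equiv8\pi/3$. The same holds for the self-coupling of any doublet in any basis.
\item[(ii)] We take $\tan\beta\ge1$, as in~\cite{Azevedo}, and $\mc\ge72.5$~GeV, the weaker of the combined LEP limits~\cite{LEP}. For $\tan\beta<2$ we require $\mc\ge200$~GeV, since a lighter charged scalar there conflicts with $B$ meson data~\cite{Enomoto,Haller}.
\item[(iii)] We take $\kv\ge0.95$ and $\Gamma(h\to\phi\phi)\le1$~MeV.
\end{itemize}
Condition (iii) is only an intermediate step. The points that violate it are treated in Section~\ref{sec:res}.

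For $V\supset\frac12g\,h\phi^2$ the width is $\Gamma(h\to\phi\phi)=g^2\sqrt{1-4m^2/m_h^2}/(32\pi m_h)$. Condition (iii) therefore gives $|g|\le4.05$~GeV and
\begin{equation}
e^2\le1-\kv^2\le0.0975,\qquad T\le0.329,\qquad
|\gamma|\le525~{\rm GeV}^2,\quad \gamma\equiv\frac{vg}{2\kv}.
\label{eq:ranges}
\end{equation}

\section{Kinematic reconstruction and direct reach}\label{sec:rec}

One might first try to improve the limits by exploiting the narrow mass peak reported in~\cite{Azevedo}. It is obtained with the help of the estimator
\begin{equation}
m_\phi^{(1)}=p_1\sqrt{2\,\frac{\sin\theta_1}{\sin\theta_2}\big[1-\cos(\theta_1+\theta_2)\big]},
\end{equation}
where $\theta_{1,2}$ are the angles between the two jets and their summed momentum. With this definition $p_1\sin\theta_1=p_2\sin\theta_2$ in every event, so that
\begin{equation}
m_\phi^{(1)}=\sqrt{2p_1p_2\big[1-\cos(\theta_1+\theta_2)\big]} .
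\end{equation}
This is the dijet mass $m_{jj}$ with the jet masses set to zero. Both measured momenta enter it with the same weight.

The reconstruction of~\cite{Azevedo} then keeps the estimate closest to the input mass $m$, and this step narrows a distribution by itself. Consider events with a given $D=m_{jj}-m^{(1)}_\phi>0$, and let $f$ be their density in $m_{jj}$. Of the two estimates, $m_{jj}$ is kept if it is below $m+D/2$, and $m_{jj}-D$ otherwise. The selected value $M$ has density
\begin{equation}
f(M)\,\Theta(m+D/2-M)+f(M+D)\,\Theta(M-m+D/2).
\end{equation}
Even a flat background is doubled in a window of width $D$ around $m$. The width of the selected peak is therefore not a measure of resolution. This does not invalidate the limits of~\cite{Azevedo}, which come from top quark angular distributions.

In any case, the $t\bar t\phi$ rate is $\kappa^2\sigma_{\rm even}+\tilde\kappa^2\sigma_{\rm odd}$, so no reconstruction can exclude a neighbourhood of the origin. The model does populate this region. For instance, the 30~GeV benchmarks of~\cite{Konar} have $|\kappa|<0.01$ and $\tilde\kappa=0$. We need an observable that does not vanish with the Yukawa couplings.

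\section{Scalar couplings in the framework of the C2HDM}\label{sec:C}

We parametrise the coupling of $h$ to the charged scalars as
\begin{equation}
V\supset\frac{2\kv}{v}\big(\mc^2-Y\big)\,hH^+H^- .
\label{eq:Y}
\end{equation}
The charged loop in $h\to\gamma\gamma$ is small only if $Y$ is close to $\mc^2$. We will show that conditions (i)--(iii) imply
\begin{equation}
-11400~{\rm GeV}^2\le Y\le Y_*,\qquad
Y_*=\begin{cases}2600~{\rm GeV}^2,&\tan\beta\ge2,\\ 4500~{\rm GeV}^2,&1\le\tan\beta<2.\end{cases}
\label{eq:main}
\end{equation}
In the rest of this section squared masses are in GeV$^2$.

\subsection{The sum rule}

The potential is a quadratic polynomial in the gauge invariant bilinears~\cite{Maniatis,Ivanov}. We use the following four, which vanish in the vacuum:
\begin{equation}
X_0=\frac{|{\cal H}_1|^2-v^2/2}{v},\qquad X_1+iX_2=\frac{2{\cal H}_1^\dagger{\cal H}_2}{v},\qquad N=|{\cal H}_2|^2 .
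\end{equation}
Stationarity removes the terms linear in $X$, and the term linear in $N$ is $\mc^2N$. The basis invariant ${\cal D}=|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2$ satisfies
\begin{equation}
\frac{2{\cal D}}{v^2}=N+\frac{2X_0N}{v}-\frac{X_1^2+X_2^2}{2}=\Big(1+\frac{x_0}{v}\Big)^2H^+H^- .
\end{equation}
With $V_0$ the vacuum energy, we can therefore write
\begin{equation}
V-V_0={\cal Q}+\frac{2\mc^2}{v^2}{\cal D},\qquad
{\cal Q}=\frac12X^T{\cal M}^2X+N\,w\cdot X+\frac12Z_2N^2 ,
\label{eq:Q}
\end{equation}
where $w$ is a real vector and $Z_2\le\Lambda$ is the self-coupling of ${\cal H}_2$. The matrix in ${\cal Q}$ is the neutral mass matrix because $X=x$ to first order. Let $w_i=w\cdot n_i$. Comparing with Equation~\eqref{eq:Y} gives $vw_h=-2\kv Y$.

Using $X_0=x_0+x_0^2/2v$ and $X_{1,2}=x_{1,2}(1+x_0/v)$, the neutral cubic terms are
\begin{equation}
V_3=\frac12\big(|x|^2-x_0^2\big)\,w\cdot x+\frac{x_0}{v}\,x^T{\cal M}^2x-\frac{x_0^2}{2v}({\cal M}^2x)_0 .
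\end{equation}
We set $x=\phi\,n_\phi+h\,n_h$ and read off the coefficient of $h\phi^2$. The result is the sum rule
\begin{equation}
(1-e^2)(Y-m^2)=-\gamma-e\,vw_\phi-\frac12e^2m_h^2 .
\label{eq:sum}
\end{equation}
It is a special case of the expression of the scalar couplings in terms of physical parameters given in~\cite{Grzadkowski}. For $e=0$ it reduces to $Y=m^2-\gamma$, the relation used in~\cite{Bernon}. This can exceed 2090, so the first value of $Y_*$ is within 25\% of the best possible one.

The global minimum condition limits the unknown $w_\phi$. For each $\zeta$ with $v+2e\zeta>0$ there is a neutral configuration with $X=\zeta n_\phi$, and it has
\begin{equation}
\frac N\zeta=\frac{v\zeta(1-e^2)}{2(v+2e\zeta)} .
\end{equation}
This ratio takes every real value below $v(1-e^2)/4e$, which is larger than 177~GeV. We may thus choose $N/\zeta=\pm m/\sqrt\Lambda$. Then
\begin{equation}
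0\le\frac{V-V_0}{\zeta^2}\le m^2\pm\frac{m\,w_\phi}{\sqrt\Lambda},
\qquad\text{so that}\qquad |w_\phi|\le m\sqrt\Lambda .
\end{equation}
Inserting this and Equation~\eqref{eq:ranges} in the sum rule, with $v\sqrt\Lambda<713$~GeV, gives $|Y|\le11400$. This proves the lower bound in Equation~\eqref{eq:main}.

So far the argument holds for any two-doublet potential. It still leaves room for the loop of a charged scalar near 100~GeV to vanish. To remove this possibility we use the softly broken $\mathbb Z_2$ symmetry.

\subsection{Consequences of the $\mathbb Z_2$ symmetry}

Let $u_a=(|\Phi_a|^2-v_a^2/2)/v$. Neither $V$ nor ${\cal D}$ contains a product of $|\Phi_a|^2$ with $\Phi_1^\dagger\Phi_2$. Hence
\begin{equation}
{\cal Q}=\frac{v^2}{2}\big(\lambda_1u_1^2+\lambda_2u_2^2\big)+\big(\lambda_3v^2-2\mc^2\big)u_1u_2+\big(\text{a function of }\Phi_1^\dagger\Phi_2\big).
\label{eq:Qz}
\end{equation}
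All complex parameters are in the last term, which we will not need. At fixed $\Phi_1^\dagger\Phi_2$,
\begin{equation}
\partial_{u_1}(X_0,X_1,X_2,N)=(c^2,-2sc,0,vs^2),\qquad
\partial_{u_2}(X_0,X_1,X_2,N)=(s^2,2sc,0,vc^2).
\end{equation}
Equations~\eqref{eq:Q} and~\eqref{eq:Qz} describe the same polynomial. We may therefore compare their derivatives at the formal point $X=n_i$, $N=0$, where
\begin{equation}
u_1=c\,(c\,n_{i0}-s\,n_{i1}),\qquad u_2=s\,(s\,n_{i0}+c\,n_{i1}),\qquad u_1+u_2=n_{i0}.
\label{eq:u}
\end{equation}
Define $\ell_a=\lambda_av^2-m^2$, $k=\lambda_3v^2-2\mc^2+m^2$ and $W_i=vw_i+m_i^2n_{i0}$. For each neutral scalar the comparison gives
\begin{equation}
\begin{aligned}
\ell_1u_1+ku_2&=s^2W_i+(m_i^2-m^2)(u_1-u_2),\\
ku_1+\ell_2u_2&=c^2W_i-(m_i^2-m^2)(u_1-u_2).
\end{aligned}
\label{eq:block}
\end{equation}

For $h$ we write $(u_1,u_2)=\kv(p,q)$, with $p=c^2+\epsilon$ and $q=1-p$. For $\phi$ we write $(u_1,u_2)=e\,(p,q)+z\,(1,-1)$. Equation~\eqref{eq:u} gives $\epsilon=-sc\,n_{h1}/\kv$ and $z=sc\,(e\,n_{h1}-\kv n_{\phi1})/\kv$, so
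\begin{equation}
|\epsilon|\le sc\,T,\qquad |z|\le sc/\kv .
\label{eq:ez}
\end{equation}
We also introduce
\begin{equation}
\begin{gathered}
C=s^2-c^2,\qquad d=q-p=C-2\epsilon,\qquad \nu=s^2p+c^2q=2s^2c^2+C\epsilon,\\
\mu=m_h^2-m^2,\qquad \omega=W_h/\kv=m_h^2-2Y,\qquad U=W_\phi-e\omega .
\end{gathered}
\end{equation}
With $A=\ell_1-k$ and $B=\ell_2-k$, the four Equations~\eqref{eq:block} for $\phi$ and $h$ become
\begin{align}
s^2U&=zA-e\mu d, & qA&=\ell_1-s^2\omega+\mu d,\label{eq:A}\\
c^2U&=e\mu d-zB, & qB&=pA+2\mu d-C\omega .\label{eq:B}
\end{align}
Eliminating $A$ from the two equations on the right, and then both $A$ and $B$ from the two on the left, we obtain
\begin{align}
q^2B&=p\,\ell_1+\mu d(1+q)-\omega(s^2-qc^2),\label{eq:B2}\\
\nu U&=e\mu d^2+z\,(C\omega-2\mu d).\label{eq:rec}
\end{align}
Finally, the sum rule now reads
\begin{equation}
Y=m^2-\gamma-eU-\frac32e^2\omega .
\label{eq:sum2}
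\end{equation}

\subsection{The upper bound}

Suppose that $Y=Y_*+\delta$ with $\delta>0$. Then $\omega=\omega_*-2\delta$, where $\omega_*=10425$ for $\tan\beta\ge2$ and $\omega_*=6625$ otherwise. Equation~\eqref{eq:sum2} gives
\begin{equation}
Y_*+\delta\le m^2+525+E+0.3\,\delta,\qquad E\equiv-eU-\frac32e^2\omega_* .
\label{eq:contra}
\end{equation}
We show in three cases that this is impossible. All the upper bounds on $m^2+E$ below increase with $m^2$, and the lower bounds on $q^2B$ decrease with it. We therefore evaluate them at $m^2=1600$, $\mu=14025$. For $\tan\beta\ge2$, Equation~\eqref{eq:ez} gives $|\epsilon|\le0.132$ and $p\le0.332$. Thus $d>0$ in that range, and the three cases are exhaustive.

\paragraph{Case 1: $z\ge0$ and $d\ge0$.}
Let $\eta=d/s^2$. From Equation~\eqref{eq:A}, with $\ell_1\ge-m^2$ and $\omega\le\omega_*$,
\begin{equation}
E\le e^2\Big(\mu\eta-\frac32\omega_*\Big)+e\,\frac zq\,\max\Big(0,\ \frac{m^2}{s^2}+\omega_*-\mu\eta\Big).
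\label{eq:E1}
\end{equation}
Equation~\eqref{eq:ez} implies $|\eta-1+\cot^2\beta|\le2T\cot\beta$, and so $\eta\le1+T^2<1.109$. Once $z/q$ and $m^2/s^2$ are replaced by upper bounds, the right-hand side of Equation~\eqref{eq:E1} is convex in $\eta$. Only the endpoints need to be checked.

For $\tan\beta\ge2$ we have $\eta\ge0.421$, $m^2/s^2\le2000$ and
\begin{equation}
\frac zq\le\frac{\cot\beta}{\kv(1-T\cot\beta)}\le0.63 .
\end{equation}
The lower endpoint gives $4108\,e-9733\,e^2\le434$, and the upper one is not positive. Equation~\eqref{eq:contra} would require $2600+\delta\le2559+0.3\,\delta$, which is false.

For $\tan\beta<2$ we have $\eta\ge0$, $m^2/s^2\le3200$ and, since $q\ge1/2$, $z/q\le1.053$. For $e^2\le0.0975$ the lower endpoint gives
\begin{equation}
10346\,e-9937\,e^2\le2262 ,
\label{eq:2262}
\end{equation}
and the upper one is below 550. Equation~\eqref{eq:contra} would require $4500+\delta\le4387+0.3\,\delta$, which is again false.

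\paragraph{Case 2: $\tan\beta\ge2$ and $z<0$.}
It is enough to show that $B\ge0$. Equation~\eqref{eq:B} then gives $U\ge0$, so $E\le0$, in contradiction with Equation~\eqref{eq:contra}.

Minimising $c^2-sc\,T$ over $\beta$ gives $p\ge(1-1/\kv)/2\ge-0.0264$. In particular $0<s^2-qc^2\le1$. If $p<0$, we use $\ell_1\le\Lambda v^2<5.08\times10^5$ in Equation~\eqref{eq:B2} and find
\begin{equation}
q^2B\ge2\mu-\omega_*-0.0264\,\Lambda v^2>4200 .
\end{equation}
If $0\le p\le0.332$, we use $\ell_1\ge-m^2$, $s^2-qc^2=1-(2-p)c^2$ and $c^2\ge p-0.132$. This gives
\begin{equation}
q^2B\ge(2-p)\big[\mu(1-2p)+\omega_*(p-0.132)\big]-\omega_*-m^2p .
\end{equation}
Both factors of the first term are positive and decrease with $p$. The minimum is thus at $p=0.332$, where the right-hand side exceeds 380.

\paragraph{Case 3: $\tan\beta<2$, and $z<0$ or $d<0$.}
Here $0\le C<\frac32sc$, so $\nu>0$ and we can use Equation~\eqref{eq:rec}.

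Suppose first that $z<0$. We have $C\omega-2\mu d=4\mu\epsilon-C(2\mu-\omega)\le4\mu\epsilon$. If $\epsilon\le0$, then $U\ge0$. If $\epsilon>0$, then $\nu\ge2s^2c^2$, and Equation~\eqref{eq:ez} gives $-U\le2\mu T/\kv$.

Suppose next that $z\ge0$ and $d<0$. Then $C<2\epsilon\le2sc\,T$, and again $\nu\ge2s^2c^2$. Since $\omega\ge-2\delta$, we get $-U\le2\delta\,zC/\nu\le2\delta\,T/\kv$.

In both situations
\begin{equation}
E\le\frac{2eT}{\kv}(\mu+\delta)-\frac32e^2\omega_*\le9715\,e-9937\,e^2+0.22\,\delta\le2262+0.22\,\delta,
\end{equation}
by Equation~\eqref{eq:2262}. Equation~\eqref{eq:contra} would require $4500+\delta\le4387+0.52\,\delta$. This last contradiction completes the proof of Equation~\eqref{eq:main}.

\section{Results and discussion}\label{sec:res}

\subsection{The diphoton coupling}

We write the CP-even and CP-odd top couplings of $h$ as $\kv(1+a)$ and $\kv b$. By Equation~\eqref{eq:yuk},
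\begin{equation}
a^2+b^2=T^2\cot^2\beta .
\label{eq:circle}
\end{equation}
We use the standard one-loop $h\to\gamma\gamma$ amplitudes~\cite{Djouadi}, with $m_W=80.4$~GeV and $m_t=173$~GeV. The $W$ loop is $-8.323$. The top loop is $1.835$ for a CP-even coupling and $2.792$ for a CP-odd one. The charged scalar loop is $\kv r/3$, where
\begin{equation}
r=\Big(1-\frac{Y}{\mc^2}\Big)F(y),\qquad
F(y)=\frac{3\,(\arcsin^2\!\sqrt y-y)}{y^2},\qquad y=\frac{m_h^2}{4\mc^2}\le0.7432 .
\end{equation}
We neglect the lighter fermions, which make up about 1\% of the SM amplitude. The ratio $\lambda_{\gamma Z}=\kappa_\gamma/\kv$, which does not depend on the total width, is then given by
\begin{equation}
\lambda_{\gamma Z}^2=(1-0.283\,a-0.0514\,r)^2+0.185\,b^2 .
\label{eq:lam}
\end{equation}

The Taylor coefficients of $F$ satisfy $F_0=1$ and
\begin{equation}
\frac{F_n}{F_{n-1}}=\frac{2(n+1)^2}{(n+2)(2n+3)} .
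\end{equation}
These ratios increase, starting with $8/15$, $9/14$ and $32/45$. For $\tan\beta\ge2$ we have $Y<m_h^2/6$, and hence
\begin{equation}
r\ge\Big(1-\frac{2y}{3}\Big)F(y)\ge1-\frac{2y}{15}-\frac{4y^2}{315}+\frac{8y^3}{525}\ge0.90 .
\end{equation}
The omitted terms of the series are positive, and the cubic decreases over the allowed range of $y$. For $\tan\beta<2$ we use $F\ge(1-8y/15)^{-1}$ and $\mc\ge200$~GeV to get
\begin{equation}
r\ge\frac{\mc^2-4500~{\rm GeV}^2}{\mc^2-2m_h^2/15}\ge0.936 .
\end{equation}
The charged loop thus has at least 90\% of its non-decoupling value, $r=1$. It follows that $0.0514\,r\ge\Delta$, with $\Delta=0.046$ for $\tan\beta\ge2$ and $\Delta=0.048$ otherwise.

The lower bound on $Y$, together with $F<2$, gives $r<7$. The first bracket in Equation~\eqref{eq:lam} is therefore positive, and the SM rate cannot be recovered by reversing the sign of the amplitude. We obtain
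\begin{equation}
\lambda_{\gamma Z}\le1-\Delta-0.283\,a+\frac{0.093\,b^2}{0.952-0.283\,a}.
\label{eq:lamb}
\end{equation}

The deficit could still be filled by a smaller top coupling, but this would be seen in $t\bar th$ production. The CP-odd $t\bar th$ cross section is less than half of the CP-even one~\cite{Demartin}, and we take the same to hold for the selected yields. The coupling modifier extracted from that rate then obeys
\begin{equation}
\kappa_{t\bar th}\le\kv\sqrt{(1+a)^2+b^2/2}\le(1+a)(1-0.46\,T^2)+\frac{b^2}{4(1+a)},
\label{eq:kt}
\end{equation}
where we used $1-\kv=T^2\kv^2/(1+\kv)\ge0.46\,T^2$. Undetected decays with branching ratio ${\cal B}$ multiply all fitted modifiers by $\sqrt{1-{\cal B}}$, which preserves this bound.

The leading terms in $a$ cancel in the combination
\begin{equation}
\Sigma=(\lambda_{\gamma Z}-1)+0.283\,(\kappa_{t\bar th}-1),
\end{equation}
which vanishes in the SM. Equations~\eqref{eq:lamb} and~\eqref{eq:kt} give
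\begin{equation}
\Sigma+\Delta\le G(a)\,b^2-0.13\,(1+a)T^2,\qquad
G(a)=\frac{0.093}{0.952-0.283\,a}+\frac{0.071}{1+a}.
\end{equation}
The function $G$ is convex, and it is below $0.195$, $0.169$ and $0.162$ at $a=-0.329$, $0$ and $0.329$, respectively. Hence $G\le0.169+0.08|a|$.

For $\tan\beta\ge2$, Equation~\eqref{eq:circle} gives $b^2\le T^2/4$ and $|a|\le0.165$, so $\Sigma+\Delta\le0$. This remains true if the CP-odd yield is as large as the CP-even one. For $\tan\beta<2$ we use $b^2\le T^2-a^2$ and maximise over $|a|$:
\begin{equation}
\Sigma+\Delta\le0.039\,T^2+0.21\,|a|T^2-0.169\,a^2\le0.039\,T^2+\frac{(0.21\,T^2)^2}{0.676}<0.005 .
\end{equation}
We conclude that every point satisfying (i)--(iii) has
\begin{equation}
\boxed{\ \Sigma\le-0.043\ }
\label{eq:final}
\end{equation}
and that $\Sigma\le-0.046$ if $\tan\beta\ge2$.

\subsection{Expected exclusion}

For 3000~fb$^{-1}$ per experiment, ATLAS and CMS project combined uncertainties of 1.5\% on $\lambda_{\gamma Z}$, 3.4\% on the top coupling and 1.6\% on the $Z$ coupling~\cite{HL}. We treat them as Gaussian. The uncertainty on $\Sigma$ is $0.0178$ if the first two are uncorrelated. For any correlation it is at most $0.015+0.283\times0.034=0.0246$. We use the definition of~\cite{Azevedo}, in which the CL is one minus the $p$-value of the median SM outcome under the signal hypothesis. This is a one-sided test.

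It remains to consider the points that violate condition (iii). We count $h\to\phi\phi$ as undetected, so the fitted $Z$ coupling is $\kv\sqrt{1-{\cal B}}$. This is below 0.95 if $\kv<0.95$ or ${\cal B}>0.0975$, a deviation of more than 3.1 standard deviations. The only other possibility is $\Gamma(h\to\phi\phi)>1$~MeV with ${\cal B}\le0.0975$. The fitted width then exceeds 8.3~MeV, twice the SM value. This requires a fitted coupling modifier above 1.4, far outside the projected precision. The results are collected in Table~\ref{tab:CL}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Region & Prediction & No correlation & Worst correlation\\ \hline
(iii) holds, $\tan\beta\ge2$ & $\Sigma\le-0.046$ & $2.58\sigma$ (99.5\%) & $1.87\sigma$ (96.9\%)\\
(iii) holds, $\tan\beta<2$ & $\Sigma\le-0.043$ & $2.41\sigma$ (99.2\%) & $1.75\sigma$ (95.9\%)\\ \hline
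(iii) fails & see text & \multicolumn{2}{c|}{$3.1\sigma$ (99.9\%)}\\ \hline
\end{tabular}
\caption{Lower bounds on the expected significance and CL for the exclusion of a 12--40~GeV scalar in the C2HDM at the HL-LHC.}
\label{tab:CL}
\end{table}

Nothing in Table~\ref{tab:CL} depends on $\kappa$, $\tilde\kappa$ or $\alpha_2$. Table~\ref{tab:comp} compares the outcome with the projection for the direct search. The exclusion also covers small couplings with a CP-odd or CP-mixed $\phi$, with $m<30$~GeV, or with heavy scalars above 560~GeV, none of which is reached in~\cite{ATLAStta,Konar}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|cccc|}
\hline
$m_\phi$ (GeV) & 12 & 20 & 30 & 40\\ \hline
$t\bar t\phi$ search~\cite{Azevedo}, largest allowed $|\kappa|$ & 0.11 & 0.13 & 0.14 & 0.32\\
$t\bar t\phi$ search~\cite{Azevedo}, largest allowed $|\tilde\kappa|$ & 0.50 & 0.49 & 0.50 & 1.00\\ \hline
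This work (C2HDM), allowed $(\kappa,\tilde\kappa)$ & \multicolumn{4}{c|}{none}\\ \hline
\end{tabular}
\caption{Couplings expected to remain allowed at 95\% CL at the end of the HL-LHC.}
\label{tab:comp}
\end{table}

The result has the following limitations. First, it is an expected limit, and we claim no exclusion from present data. Second, it is specific to the C2HDM. With additional singlets the $h\phi\phi$ coupling can be tuned independently, and the direct search is still needed. Third, we assume that the other scalars do not contaminate the 125~GeV signal.

Finally, we use the tree-level potential and the one-loop diphoton amplitude. Higher-order corrections grow with the quartic couplings~\cite{Degrassi,Aiko} and are not included. For uncorrelated errors the 95\% CL exclusion survives as long as $\Sigma\le-0.030$, which allows for a 30\% reduction of the effect. For the worst correlation the margin is only about 5\%.

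\section{Conclusions}\label{sec:con}

In this paper we have shown that a 12--40~GeV scalar in the C2HDM changes the couplings of the 125~GeV Higgs boson by an amount that stays finite when its own Yukawa couplings vanish. An exact sum rule relates the $h\phi\phi$ and $hH^+H^-$ couplings. The softly broken $\mathbb Z_2$ symmetry, together with $0\le\lambda_1\le8\pi/3$, controls the remaining term in that sum rule for arbitrary CP mixing. As a result, the charged scalar loop in $h\to\gamma\gamma$ keeps at least 90\% of its non-decoupling value.

Changes in the CP-even and CP-odd top couplings of $h$ cannot hide this loop, and at leading order Equation~\eqref{eq:final} follows. If the HL-LHC measurements agree with the SM, the region around the origin of the $(\kappa,\tilde\kappa)$ plane that is left open by $t\bar t\phi$ searches will be excluded in this model, for every value of $\alpha_2$. Conversely, a light scalar found in $t\bar t\phi$ production together with $\Sigma\simeq0$ would point to a model other than the C2HDM.

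\end{document}
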